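\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sparse interpolation in the Schubert basis via a single grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schubert polynomials of Lascoux and Sch\"utzenberger are a basis of
$\Z[x_1,\dots,x_n]$ containing the Schur polynomials. In 2015, Mukhopadhyay and
Qiao showed that a black-box polynomial with a sparse expansion in this basis can
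be recovered in deterministic polynomial time, given an oracle that evaluates
Schubert polynomials.

We give a short, self-contained proof of their theorem. If $x_i$ has weight $i$,
then the top-weight part of a combination of $m$ Schubert polynomials has at most
$m$ monomials, so Prony's method finds it. The two properties of Schubert
polynomials that we need are proved directly from their definition. For degree
$d$, the algorithm queries the black box at only $2m(nd+1)$ points, all fixed in
advance.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Sparse interpolation problem.}
Suppose we can evaluate an unknown polynomial $f$, which is promised to be a
combination of at most $m$ elements of a known basis. The task is to find these
elements and their coefficients. For the monomial basis, Ben-Or and Tiwari
\cite{BT88} solved this problem with $2m$ evaluations, by a form of Prony's
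classical method for sums of exponentials. Klivans and Spielman \cite{KS01} gave
a different solution, which maps the monomials of $f$ to distinct small powers of
one variable. Algorithms are also known for the Chebyshev and Pochhammer bases
\cite{LS95}, and for multivariate Chebyshev polynomials \cite{HS20}.

\paragraph{Schubert polynomials.}
The Schubert polynomials $Y_\vv$, $\vv\in\N^n$, represent Schubert classes in the
cohomology of flag manifolds \cite{LS82}; see Definition~\ref{def:schub}. They
are a basis of $\Z[x_1,\dots,x_n]$, and its structure constants generalize the
Littlewood--Richardson coefficients. A single $Y_\vv$ may have exponentially many
monomials, so the algorithms for the monomial basis do not apply directly.
Barvinok and Fomin \cite{BF97} gave a randomized algorithm for the special case
of Schur polynomials. Mukhopadhyay and Qiao \cite{MQ17} then gave a deterministic
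one for all Schubert polynomials.

\paragraph{Our results.}
We give a simpler proof of the main theorem of \cite{MQ17}.

\begin{theorem}[Mukhopadhyay and Qiao]\label{thm:main}
Let $f=\sum_{\vv\in\Gamma}a_\vv Y_\vv\in\Z[x_1,\dots,x_n]$, where the $a_\vv$ are
nonzero integers. Given a black box for $f$, bounds $d\geq\deg f$ and
$m\geq|\Gamma|$, and an oracle evaluating Schubert polynomials at points of
$\N^n$, one can deterministically compute all pairs $(\vv,a_\vv)$,
$\vv\in\Gamma$, in time polynomial in $n$, $d$, $m$ and
$\log\sum_{\vv\in\Gamma}|a_\vv|$.
\end{theorem}

Our proof shows in addition that $2m(nd+1)$ nonadaptive queries to the black box
suffice. It also recovers the general theorem of \cite{MQ17} on
interpolation-friendly bases.

\paragraph{Our techniques.}
Give $x_i$ weight $i$. Then
\[
Y_\vv=\vx^\vv+(\text{terms of smaller weight}).
\]
Hence the top-weight part of $f$ is $\sum a_\vv\vx^\vv$, summed over the heaviest
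$\vv\in\Gamma$. \emph{This part is sparse in the monomial basis, even when $f$ is
not.} We find it by Prony's method, subtract the corresponding terms
$a_\vv Y_\vv$ from $f$, and move to the next weight. This is the entire
algorithm.

Each ingredient has precedents. Leading terms are found and subtracted in
\cite{BF97,MQ17}. Cuyt and Lee \cite{CL11} recover homogeneous parts from the top
down, in order to undo a shift of the variables in sparse rational interpolation;
we use the same device with a weighted degree. The displayed property follows
from a known dominance property of Schubert polynomials, which is proved in
\cite{MQ17} and can also be read off from RC-graphs \cite{BB93}. We prove it by
an induction that sorts $\vv$. Reaching a dominant index by sorting is standard
as well; see \cite[Sec.~5]{Ale26} for a recent use. Our contribution is to see
that one fixed grading reduces Theorem~\ref{thm:main} to the monomial case, and
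that the definition of $Y_\vv$ supplies everything this reduction needs.

\paragraph{Comparison with the Mukhopadhyay--Qiao proof.}
Both halves of their argument become shorter.

The algorithms of \cite{BF97,MQ17} extract one term at a time, and so they look
for a weight function that breaks the ties in $\Gamma$. Ties do occur. For
instance,
\[
Y_{(0,2,0)}-Y_{(1,0,1)}=x_2^2-x_1x_3
\]
vanishes under $x_i\mapsto y^i$. In \cite{MQ17} the whole recovery is therefore
run for $O(m^2n)$ weight functions from the Klivans--Spielman construction, with
univariate polynomials of degree $O(m^2n^3d^2)$, and a majority vote is taken. We
allow ties and recover the tied terms together. There is a single run, with
degree at most $nd$. The tool used in place of the Klivans--Spielman construction
is Lemma~\ref{lem:prony}, which we prove in full.

To analyze Schubert polynomials, \cite{MQ17} passes to permutations and imports
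the transition formula of \cite{LS85}, a bound on the length of transition chains
from the same paper, the identification of certain $Y_\vv$ with Schur
polynomials, and a bound on Kostka numbers. We need none of these. We use only
the formula for the divided difference of a monomial.

\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation and reviews Prony's method.
Section~\ref{sec:interp} gives the algorithm for any basis that is triangular
with respect to a weight. Section~\ref{sec:schub} shows that the Schubert basis
is of this kind, and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notations.}
We write $\N=\{0,1,\dots\}$, and take $n,d,m\geq1$. A vector $\vu\in\N^n$ is
called a \emph{code}; we put $|\vu|=\sum_iu_i$ and $\vx^\vu=\prod_ix_i^{u_i}$.
For a polynomial $g$, let $\|g\|$ be the sum of the absolute values of its
coefficients in the monomial basis. The first $n$ primes are $p_1<\dots<p_n$.
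Running times count bit operations. Ranks, determinants and solutions of linear
systems over the rationals can be computed in polynomial time. In particular, so
can a univariate polynomial of degree at most $D$, from its values at
$0,\dots,D$.

\paragraph{Prony's method.}
The next lemma is due to Ben-Or and Tiwari \cite{BT88}. The proof uses the
familiar formulation by a pencil of Hankel matrices, as in \cite{GLL09}.

\begin{lemma}\label{lem:prony}
A polynomial $h\in\Z[x_1,\dots,x_n]$ with at most $m$ monomials can be computed
from the numbers $s_j=h(p_1^j,\dots,p_n^j)$, $0\leq j<2m$, in deterministic time
polynomial in $n$, $m$ and their bit lengths.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be the nonzero coefficients of $h$, and let $b_1,\dots,b_r$
be the values of the corresponding monomials at $(p_1,\dots,p_n)$. The $b_k$ are
distinct positive integers, and $s_j=\sum_ka_kb_k^j$. Thus
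\[
(s_{i+j})_{0\leq i,j<m}=V\diag(a_k)V^T,
\qquad V=(b_k^i)_{0\leq i<m,\ 1\leq k\leq r}.
\]
The Vandermonde matrix $V$ has full column rank, so we obtain $r$ as the rank of
the left side. If $r=0$, then $h=0$. Otherwise let $W$ be the invertible matrix
formed by the first $r$ rows of $V$. Then
\[
P(z):=\frac{\det(zs_{i+j}-s_{i+j+1})_{0\leq i,j<r}}{\det(s_{i+j})_{0\leq i,j<r}}
=\frac{\det\big(W\diag(a_k(z-b_k))W^T\big)}{\det\big(W\diag(a_k)W^T\big)}
=\prod_{k=1}^r(z-b_k),
\]
and we compute $P$ from its values at $0,\dots,r$.

If $t\geq\max_kb_k$, then $P(z+t)$ has no negative coefficient. If
$t<\max_kb_k$, it is monic with a positive root, so it has one. Binary search
over the integers $1\leq t\leq|P(0)|$ therefore finds the largest root. We divide
it out and repeat. Once the $b_k$ are known, dividing them by $p_1,\dots,p_n$
gives the exponents, and solving $W(a_k)_k=(s_j)_{j<r}$ gives the coefficients.
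\end{proof}

\section{Sparse interpolation in a weight-triangular basis}\label{sec:interp}

\subsection{Weight-triangular bases}

Fix positive integers $\vc=(c_1,\dots,c_n)$. The \emph{weight} of $\vu$, and of
$\vx^\vu$, is $\wt(\vu)=\sum_ic_iu_i$. Let $g_{[\ell]}$ denote the sum of the
terms of weight $\ell$ in the monomial expansion of $g$.

\begin{definition}
A basis $\{t_\vv\mid\vv\in\Lambda\}$ of a $\Z$-submodule of $\Z[x_1,\dots,x_n]$,
with $\Lambda\subseteq\N^n$, is \emph{$\vc$-triangular} if for each $\vv$, all
monomials of $t_\vv-\vx^\vv$ have weight less than $\wt(\vv)$.
\end{definition}

For such a basis, the definition gives at once
\begin{equation}\label{eq:top}
\Big(\sum_{\wt(\vv)\leq\ell}a_\vv t_\vv\Big)_{[\ell]}
=\sum_{\wt(\vv)=\ell}a_\vv\vx^\vv .
\end{equation}
To evaluate the parts $g_{[\ell]}$ at the points required by
Lemma~\ref{lem:prony}, we use the substitutions
\begin{equation}\label{eq:phi}
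\phi_j(g):=g(p_1^jy^{c_1},\dots,p_n^jy^{c_n})
=\sum_\ell g_{[\ell]}(p_1^j,\dots,p_n^j)\,y^\ell\ \in\Z[y].
\end{equation}

\subsection{The interpolation algorithm}

\begin{theorem}\label{thm:general}
Let $\{t_\vv\}$ be a $\vc$-triangular basis, and let
$f=\sum_{\vv\in\Gamma}a_\vv t_\vv$ with nonzero integers $a_\vv$. Suppose we are
given $\vc$, a black box for $f$, bounds $d\geq\deg f$ and $m\geq|\Gamma|$, and
an oracle evaluating the $t_\vv$ on $\N^n$. Put
\[
D=d\max_ic_i,\qquad A=\sum_{\vv\in\Gamma}|a_\vv|,\qquad
K=\max_{\vv\in\Gamma}\|t_\vv\|.
\]
Then $\wt(\vv)\leq D$ for all $\vv\in\Gamma$, and the pairs $(\vv,a_\vv)$ can be
computed deterministically in time polynomial in $n$, $D$, $m$, $\log A$ and
$\log K$, with $2m(D+1)$ nonadaptive queries to the black box. The algorithm is
not told $A$ or $K$.
\end{theorem}

\begin{proof}
The algorithm is as follows.
\begin{enumerate}
\item For $0\leq j<2m$, use the black box to interpolate $F_j\leftarrow\phi_j(f)$
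from $y=0,\dots,D$.
\item For $\ell=D,D-1,\dots,0$, do:
\begin{enumerate}
\item Apply Lemma~\ref{lem:prony} to the coefficients of $y^\ell$ in
$F_0,\dots,F_{2m-1}$, obtaining a polynomial $h$.
\item For each term $a\vx^\vv$ of $h$: output $(\vv,a)$, and for every $j$, use
the oracle to interpolate $\phi_j(t_\vv)$ from $y=0,\dots,D$ and set
$F_j\leftarrow F_j-a\,\phi_j(t_\vv)$.
\end{enumerate}
\end{enumerate}

If $f=0$ nothing is output, so assume $f\neq0$. Applying \eqref{eq:top} with
$\ell=\max_{\vv\in\Gamma}\wt(\vv)$ shows that $f$ has a monomial of this weight.
Since $\deg f\leq d$, all $\vv\in\Gamma$ have weight at most $D$. Hence
$\phi_j(f)$ and the $\phi_j(t_\vv)$, $\vv\in\Gamma$, have degree at most $D$, and
$D+1$ values determine them.

We claim that at the start of round $\ell$,
\[
F_j=\phi_j(g)\ \text{ for all }j,\qquad\text{where }
g=\sum_{\vv\in\Gamma,\ \wt(\vv)\leq\ell}a_\vv t_\vv .
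\]
This holds for $\ell=D$. If it holds for $\ell$, then by \eqref{eq:phi} the
numbers used in Step (2a) are $g_{[\ell]}(p_1^j,\dots,p_n^j)$. By \eqref{eq:top},
$g_{[\ell]}$ has at most $m$ monomials, so $h=g_{[\ell]}$. Step (2b) then outputs
and subtracts exactly the terms of the expansion with $\wt(\vv)=\ell$. This
proves the claim and the correctness of the algorithm.

It remains to bound the numbers involved. Every polynomial $g$ to which $\phi_j$
is applied is a subsum of the expansion of $f$, or a single $t_\vv$ with
$\vv\in\Gamma$. So $\deg g\leq D$ and $\|g\|\leq AK$, which gives
$\|\phi_j(g)\|\leq AKp_n^{2mD}$. The values of $\phi_j(g)$ at $0,\dots,D$ are
larger by a factor of at most $D^D$, and the query points have coordinates at
most $p_n^{2m}D^D$. All these numbers have polynomial bit length. The algorithm
performs at most $2m(m+1)$ univariate interpolations and $D+1$ calls to
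Lemma~\ref{lem:prony}, so the time bound follows.
\end{proof}

Theorem~\ref{thm:general} covers the interpolation-friendly bases of \cite{MQ17}.
When indexed by its leading exponents, such a basis is by definition
$B\vc'$-triangular for a fixed nonsingular $(0,1)$-matrix $B$ and \emph{every}
positive integer vector $\vc'$. We need only $\vc'=(1,\dots,1)$, which gives
$D\leq nd$. A bound on the individual coefficients of $t_\vv$, as assumed there,
bounds $\|t_\vv\|$ up to a factor $(D+1)^n$.

\section{Schubert polynomials form a weight-triangular basis}\label{sec:schub}

We now bound $\|Y_\vv\|$ and prove triangularity for $\vc=(1,2,\dots,n)$. Both
facts come from unwinding the definition of $Y_\vv$ in one particular order.

\paragraph{Divided differences and Schubert polynomials.}
For $1\leq i<n$, let
\[
\partial_ig=\frac{g-g(x_1,\dots,x_{i+1},x_i,\dots,x_n)}{x_i-x_{i+1}} .
\]
This linear operator treats the variables other than $x_i,x_{i+1}$ as constants,
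and for $a\geq b$,
\begin{equation}\label{eq:dd}
\partial_i(x_i^ax_{i+1}^b)=-\partial_i(x_i^bx_{i+1}^a)
=\sum_{t=b}^{a-1}x_i^t\,x_{i+1}^{a+b-1-t}.
\end{equation}
We use the same definition as \cite{MQ17}, which follows Lascoux \cite{Las03}.

\begin{definition}\label{def:schub}
If $\vv\in\N^n$ is \emph{dominant}, meaning $v_1\geq\dots\geq v_n$, then
$Y_\vv=\vx^\vv$. If $v_i\leq v_{i+1}$, then
\[
Y_\vv=\partial_iY_\vw,\qquad\text{where }
\vw=(v_1,\dots,v_{i-1},\,v_{i+1}+1,\,v_i,\,v_{i+2},\dots,v_n).
\]
\end{definition}

\paragraph{Sorting a code and its applications.}
For a non-dominant $\vv$, we always apply this rule at the \emph{smallest} $i$
with $v_i<v_{i+1}$, and call $\vv\to\vw$ a \emph{sorting step}. Repeating it is
insertion sort, except that the moving entry gains $1$ at each step. Indeed, the
first $i$ entries are already weakly decreasing, and the next one moves left
until, after at most $i$ steps, the first $i+1$ entries are weakly decreasing. So
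a dominant code is reached within $\binom n2$ steps.

\begin{proposition}\label{prop:bound}
For all $\vv\in\N^n$, we have $\|Y_\vv\|\leq(|\vv|+n^2)^{n^2}$.
\end{proposition}

\begin{proof}
By sorting, $Y_\vv$ arises from one monomial of degree at most $|\vv|+n^2$ by at
most $n^2$ divided differences. By \eqref{eq:dd}, each of them lowers the degree
and satisfies $\|\partial_ig\|\leq\deg(g)\,\|g\|$.
\end{proof}

Write $T_k(\vu)=u_k+\dots+u_n$. Part (b) of the next lemma is the dominance
property mentioned in the introduction, and part (a) is included to carry the
induction.

\begin{lemma}\label{lem:dom}
The coefficient of $\vx^\vv$ in $Y_\vv$ is $1$. Every monomial $\vx^\vu$ of
$Y_\vv$ satisfies, for $1\leq k\leq n$,
\[
\textup{(a)}\ \ u_k\geq\min(v_1,\dots,v_k),\qquad\qquad
\textup{(b)}\ \ T_k(\vu)\leq T_k(\vv).
\]
\end{lemma}

\begin{proof}
We induct on the number of sorting steps. For dominant $\vv$ the statement is
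clear. Otherwise let $\vv\to\vw$ be the sorting step, at position $i$, and assume
the lemma for $\vw$. Suppose $\vx^\ve$ is a monomial of $Y_\vw$ and $\vx^\vu$
occurs in $\partial_i\vx^\ve$; every monomial of $Y_\vv$ arises in this way. By
\eqref{eq:dd}, passing from $\ve$ to $\vu$ changes only the entries $i$ and
$i+1$, and lowers their sum by $1$. The same is true of passing from $\vw$ to
$\vv$.

Since $v_1\geq\dots\geq v_i<v_{i+1}$, all of $w_1,\dots,w_{i+1}$ are at least
$v_i$. So \eqref{eq:dd} and (a) for $\vw$ give
\begin{equation}\label{eq:min}
\min(u_i,u_{i+1})\geq\min(e_i,e_{i+1})\geq v_i .
\end{equation}
This proves (a) for $k=i,i+1$. For the other $k$, we have
$u_k=e_k\geq\min(w_1,\dots,w_k)\geq\min(v_1,\dots,v_k)$.

For $k\neq i+1$, (b) holds because
$T_k(\vv)-T_k(\vu)=T_k(\vw)-T_k(\ve)\geq0$. The case $k=i$ and \eqref{eq:min}
then give the remaining case:
\[
T_{i+1}(\vu)=T_i(\vu)-u_i\leq T_i(\vv)-v_i=T_{i+1}(\vv).
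\]

Finally, suppose $\vu=\vv$. Then $\ve$ agrees with $\vw$ outside positions
$i,i+1$, and $|\ve|=|\vw|$. Now $T_{i+1}(\ve)\leq T_{i+1}(\vw)$ says
$e_{i+1}\leq w_{i+1}=v_i$, and \eqref{eq:min} forces equality. Hence $\ve=\vw$.
The coefficient of $\vx^\vw$ in $Y_\vw$ is $1$ by induction, and that of
$\vx^\vv$ in $\partial_i\vx^\vw$ is $1$, from the term $t=b$ of \eqref{eq:dd}. So
$\vx^\vv$ has coefficient $1$ in $Y_\vv$.
\end{proof}

\paragraph{The Schubert basis is weight-triangular.}
It remains to add up the inequalities (b).

\begin{proposition}\label{prop:triangular}
The basis $\{Y_\vv\mid\vv\in\N^n\}$ is $\vc$-triangular for $\vc=(1,2,\dots,n)$.
\end{proposition}

\begin{proof}
For this $\vc$ we have $\wt(\vu)=\sum_kT_k(\vu)$. Let $\vx^\vu\neq\vx^\vv$ be a
monomial of $Y_\vv$. A code is determined by its sums $T_k$, so one of the
inequalities in Lemma~\ref{lem:dom}(b) is strict, and $\wt(\vu)<\wt(\vv)$. By the
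same lemma, $\vx^\vv$ has coefficient $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:triangular}, Theorem~\ref{thm:general} applies with
$D=nd$. Every $\vv\in\Gamma$ has $|\vv|\leq\wt(\vv)\leq nd$, so
$\log K\leq n^2\log(nd+n^2)$ by Proposition~\ref{prop:bound}. The running time is
therefore polynomial in $n$, $d$, $m$ and $\log\sum_{\vv\in\Gamma}|a_\vv|$.
\end{proof}

\end{document}
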